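\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{jheppub}
\makeatletter\def\@fpheader{~}\makeatother
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{The Spacetime Geometry of Fixed-Area States with Conical Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Fixed-area states are usually described by Euclidean saddles with a cone of opening angle $2\pi m$ at the HRT surface. The associated Lorentzian curvature behaves as $U^{1/m-2}$ on the light cone of that surface. We show that for generic time-symmetric states this description fails at leading order in $G$ for every $m>1$, and we construct a geometry that replaces it. For $1<m<2$ the tip of the cone is not the surface of least area. For $m\ge2$ the initial data have infinite energy and cannot be smoothed. In the new saddle the conical excess is spread over a band of degenerate HRT surfaces, whose width is fixed by the classical equations. The Lorentzian fields then have continuous first derivatives, and their second derivatives diverge with the universal exponent $-1/2$. We prove that such saddles exist in JT gravity with a weakly sourced massless scalar, and we construct them at leading order in Einstein gravity in any dimension. In JT gravity their action gives a correction of order $e^{-c/(1-n)}/G$ to the cosmic brane formula for R\'enyi entropies with $n<1$.}

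\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

In holographic theories the entropy of a boundary region is $A/4G$, where $A$ is the area of the smallest extremal surface homologous to that region \cite{RT,HRT,Wall}. States in which the area of this Hubeny-Rangamani-Takayanagi (HRT) surface is sharply peaked have a flat entanglement spectrum \cite{AR,DHM}. These fixed-area states are now a standard basis for studying entanglement transitions \cite{MWW}, R\'enyi entropies \cite{DKR,PR} and modular flow \cite{DMR}.

The norm of such a state is usually computed by a Euclidean saddle with a conical singularity, whose opening angle $2\pi m$ is adjusted to give the desired area $A_0$ \cite{DHM,DM}. The action obeys $dI/dA_0=(m-1)/4G$. A conical excess, $m>1$, thus describes the side of the area distribution that lies above its peak.

The Lorentzian geometry of these states was studied by Dong, Marolf, Rath, Tajdini and Wang \cite{DMRTW}. They evolved the data on the symmetric slice of the cone and found curvatures $R_{UiUj}\sim U^{1/m-2}$, where $U$ is an affine parameter across the light cone of the fixed-area surface. They argued that these divergences are classically harmless, left open the status of the initial value problem at large $m$, and suggested that the surface be smeared in the quantum theory. Our purpose is to settle the classical question for time-symmetric cones with $m>1$. We will find that the surface must be smeared already at this level, and that the equations of motion determine how.

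\subsection*{A puzzle: is the fixed-area surface minimal?}

Consider the Jackiw-Teitelboim (JT) example of Ref.~\cite{DMRTW}, with the lowest harmonic as the source for the scalar. The area is the dilaton $\Phi$, whose fixed value we call $\Phi_*$. For $m>1$, at small distance $x$ from the tip along the symmetric slice, that solution reads
\begin{equation}\label{eq:puzzle}
\Phi=\Phi_*+\frac{|x|^{2/m}}{m-2}+\dots .
\end{equation}
For $1<m<2$ the tip is a local \emph{maximum}. The area that has been fixed is then that of a bulge \cite{Python}, and the HRT area is smaller by an amount of order $G^0$. For $m>2$ the tip is a minimum, but it is a cusp at which $\Phi'$ jumps from $-\infty$ to $+\infty$. Matter of positive energy can only make $\Phi'$ jump downward. Neither case describes a state with HRT area $\Phi_*$.

A related issue was found by Dong, Kudler-Flam and Rath \cite{DKR} for states with two competing extremal surfaces. A cosmic brane of negative tension can raise the area of its own surface above that of the other one, in which case the tension may have to be shared between the two; see also Ref.~\cite{PR}. We borrow this idea. What is new in \Eqref{eq:puzzle} is that the brane creates its own competitors, arbitrarily close to itself, even when the original state has a single extremal surface. Sharing the tension among finitely many surfaces only reproduces the problem at each of them, and one is led to a continuum.

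\subsection*{Overview}

In \secref{sec:saddles} we state the conditions that a fixed-area saddle must satisfy, and prove that generic cones with $m>1$ violate them in any dimension (Theorem~\ref{thm:nogo}). In \secref{sec:warmup} we study a short-distance limit in which there is exactly one consistent distribution of the excess angle. In \secref{sec:JT} we prove that this distribution extends to an exact saddle of JT gravity with prescribed weak sources (Theorem~\ref{thm:JT}). Einstein gravity is treated in \secref{sec:Einstein}, at leading order in a matched expansion. We describe the Lorentzian singularities in \secref{sec:div} and the action in \secref{sec:action}, and conclude in \secref{sec:disc}. Two appendices contain the estimates. We work classically, with real Euclidean sources, and set $8\pi G=1$.

\section{Saddles at fixed minimal area}
\label{sec:saddles}

We consider saddles with a reflection symmetry that exchanges bra and ket. As explained in Ref.~\cite{DMRTW}, the geometry intrinsic to the state is the Lorentzian development of the data on the invariant slice $\Sigma$, with the extrinsic curvature set to zero. For such data the HRT surface is the homologous surface of least area in $\Sigma$ \cite{Wall}. The constraint to be imposed is therefore
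\begin{equation}\label{eq:constraint}
\min_{\gamma\subset\Sigma}A[\gamma]=A_0 .
\end{equation}

When the minimizer is unique, a Lagrange multiplier for \Eqref{eq:constraint} produces one cosmic brane. In general the minimum is not differentiable, and the multiplier rule \cite{Clarke} requires $\delta I$ to be a multiple of a convex combination of the variations of all the minimizers:
\begin{equation}\label{eq:KKT}
\delta I=\int d\rho(\gamma)\,\delta A[\gamma].
\end{equation}
Here $\rho$ is a measure of one sign, and $d\rho(\gamma)$ is the excess angle carried by $\gamma$. We accordingly call a saddle \emph{admissible} if
\begin{enumerate}
\item it obeys the asymptotic boundary conditions and the field equations \eqref{eq:KKT};
\item every surface in the support of $\rho$ has area $A_0$, and no homologous surface in $\Sigma$ has smaller area;
\item the fields on $\Sigma$ have locally square-integrable first derivatives and obey the Hamiltonian constraint on all of $\Sigma$.
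\end{enumerate}
For one surface, condition 1 is the prescription of Refs.~\cite{DHM,DM}. For two surfaces, conditions 1 and 2 describe the shared-tension saddles of Ref.~\cite{DKR}.

\subsection{Failure of the conical saddle}

Consider Einstein gravity in $D\ge3$ dimensions, possibly with a minimally coupled scalar $\phi$. We include the cosmological constant in the potential $\mathcal V(\phi)$. Near the tip $\gamma$ of a conical saddle the fields have an expansion in $z^{1/m}$, $\bar z^{1/m}$ and $z\bar z$, where $z$ is a locally flat coordinate on the normal cone \cite{DM,DMRTW}. On either side of $\gamma$ in $\Sigma$, and for $m>1$, this gives $ds^2=dx^2+h_{ij}dy^idy^j$ with
\begin{equation}\label{eq:conedata}
h_{ij}=\gamma_{ij}(y)\pm2\sigma_{ij}(y)\,x^{1/m}+\dots,\qquad
\phi=\phi_0(y)\pm\chi(y)\,x^{1/m}+\dots .
\end{equation}
Here $x>0$ is the distance from $\gamma$. We use only the following properties of the expansion. The fields converge as $x\to0$ together with two $y$-derivatives. The omitted terms contribute $o(x^{1/m-1})$ to their $x$-derivatives. For $m<2$ there is no term linear in $x$.

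We call the cone \emph{generic} if
\begin{equation}
Q(y)=\sigma_{ij}\sigma^{ij}+\chi^2
\end{equation}
does not vanish identically. Saddles with a $U(1)$ symmetry have $Q=0$, as do those of pure three-dimensional gravity. The divergence $U^{1/m-2}$ of Ref.~\cite{DMRTW} is present precisely when $\sigma_{ij}\neq0$.

\begin{theorem}\label{thm:nogo}
A generic cone with $m>1$ is not admissible.

(a) If $1<m<2$, there are arbitrarily small compactly supported deformations of $\gamma$ in $\Sigma$ that decrease its area.

(b) If $m\ge2$, the first derivatives of the data are not square-integrable. If in addition $\gamma$ is closed, the metric on $\Sigma\setminus\gamma$ is not the $C^1_{\rm loc}$ limit of smooth time-symmetric data on spin manifolds with energy density uniformly bounded below. This holds whatever compact region is used to replace the neighbourhood of $\gamma$.
\end{theorem}

\begin{proof}
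Let $k_{ij}=\frac12\partial_xh_{ij}$ and $H=h^{ij}k_{ij}$. The Hamiltonian constraint $R_\Sigma=|\nabla\phi|^2+2\mathcal V$ reads
\begin{equation}\label{eq:riccati}
2\partial_xH=-H^2-k_{ij}k^{ij}-(\partial_x\phi)^2+\left[R_h-h^{ij}\partial_i\phi\,\partial_j\phi-2\mathcal V\right],
\end{equation}
and the bracket is bounded. Thus $\partial_xH=O(x^{2/m-2})$. Integrating gives $H=o(x^{1/m-1})$, so $\sigma_{ij}$ is traceless and the $H^2$ term is subleading. It follows that
\begin{equation}\label{eq:dH}
\partial_xH=-\frac{Q+o(1)}{2m^2}\,x^{2/m-2}.
\end{equation}

For $m<2$ this is integrable. Hence $H$ has a limit at $x=0$, which vanishes because there is no linear term. Integrating twice,
\begin{equation}\label{eq:areaelement}
\sqrt h=\sqrt\gamma\left(1-\frac{Q+o(1)}{4(2-m)}\,x^{2/m}\right).
\end{equation}
Let $\eta(y)\ge0$ be a bump function supported where $Q>0$. The area of the surface $x=\epsilon\eta(y)$ differs from that of $\gamma$ by
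\begin{equation}
-\frac{\epsilon^{2/m}}{4(2-m)}\left(\int_\gamma Q\,\eta^{2/m}+o(1)\right)+O(\epsilon^2),
\end{equation}
where the last term comes from the gradient of $\eta$. Since $2/m<2$, this is negative for small $\epsilon$. This proves (a).

For $m\ge2$ the function $x^{2/m-2}$ is not integrable, which is the first claim in (b). By \Eqref{eq:dH}, $H\to+\infty$ as $x\to0$ wherever $Q>0$. By \Eqref{eq:riccati}, $\partial_xH$ is bounded above, so $H\ge-H_0$ near $\gamma$ for some constant $H_0$. The boundary $M_\epsilon$ of the region within distance $\epsilon$ of $\gamma$ therefore has outward mean curvature bounded below, while $\int_{M_\epsilon}H\to\infty$.

We now use a theorem of B\"ar \cite[Theorem 1]{Bar}; see also Ref.~\cite{FHH}. If a compact spin manifold has scalar curvature at least $-R_0^2$, and its boundary $M$ has $H\ge-H_0$, with $R_0,H_0\ge0$, then
\begin{equation}\label{eq:Bar}
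\frac1{{\rm vol}(M)}\int_MH\le C(M)+R_0+H_0 .
\end{equation}
The constant is $C(M)=4\sum_j\|\mathcal D\psi_j\|\,\|\psi_j\|/{\rm vol}(M)$. Here $\mathcal D$ is the Dirac operator of $M$, the norms are $L^2$ norms, and the $\psi_j$ are finitely many spinors made from local orthonormal frames and a partition of unity. It therefore stays bounded along any $C^1$-convergent family of metrics on $M$.

For time-symmetric data, a lower bound on the energy density is a lower bound on $R_\Sigma$. If the approximating sequence existed, we could apply \Eqref{eq:Bar} to each member and pass to the limit at fixed $\epsilon$. This would bound $\int_{M_\epsilon}H$ independently of $\epsilon$, a contradiction.
\end{proof}

In JT gravity the constraint is $\Phi''=\Phi-\frac12\phi'^2$, with primes denoting derivatives with respect to proper length $s$ on $\Sigma$. It gives the same coefficient as in \Eqref{eq:areaelement}, with $Q=\chi^2$, and $\chi=2$ reproduces \Eqref{eq:puzzle}.

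\section{Warmup: the short-distance limit}
\label{sec:warmup}

We now look for a distribution $\rho$ that avoids these problems. Consider JT gravity with a massless scalar, and suppose that the excess $2\pi(m-1)>0$ is confined to a region much smaller than the AdS length. In that region the metric is flat away from the branes. In a conformal coordinate $w$ for which $\Sigma$ is the real axis,
\begin{equation}
ds=e^\omega|dw|,\qquad \omega(w)=\log m+(m-1)\int\log|w-w'|\,d\nu(w'),
\end{equation}
where $\nu=\rho/2\pi(m-1)$ is a compactly supported probability measure on the real line. At large $w$ this is the cone $z=w^m$. The harmonic function that matches $\chi\re z^{1/m}$ is $\phi=\chi\re w$, and the constraint becomes
\begin{equation}\label{eq:inner}
\Phi''=\Phi_*-\tfrac12\chi^2e^{-2\omega}.
\end{equation}
Admissibility means that the right side is locally integrable and that $\Phi$ takes its minimum at every point in the support of $\nu$.

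\begin{proposition}\label{prop:unique}
For $m>1$, $\Phi_*>0$ and $\chi\ne0$ there is exactly one admissible $\nu$, up to translation. It is the arcsine distribution $d\nu=d\theta/\pi$ on $w=2a^{1/m}\cos\theta$, where
\begin{equation}\label{eq:a}
\Phi_*=\frac{\chi^2}{2m^2}\,a^{2/m-2}.
\end{equation}
\end{proposition}

\begin{proof}
Define $\omega_c$ by $e^{2\omega_c}=\chi^2/2\Phi_*$, so that $\Phi''$ has the sign of $\omega-\omega_c$. On each component of the complement of the support, $\omega$ is a strictly concave function of $w$. It thus has a limit, possibly $-\infty$, at each finite endpoint. This limit is at least $\omega_c$, since $\Phi$ is $C^1$ and has a minimum there. In particular the support is not a single point.

If the support had a gap, concavity would give $\omega>\omega_c$ throughout the gap. Then $\Phi'$ would be strictly increasing there and could not vanish at both ends. So the support is an interval, which we write as $w=2a^{1/m}\cos\theta$. On it $\Phi$ is constant, and $\omega=\omega_c$ almost everywhere. The Fourier series
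\begin{equation}
\log|2\cos\theta-2\cos\theta'|=-\sum_{n\ge1}\frac2n\cos n\theta\cos n\theta'
\end{equation}
then shows that $\int\cos n\theta\,d\nu=0$ for all $n\ge1$, and that $e^{\omega_c}=ma^{1-1/m}$. Conversely, this $\nu$ has $\omega>\omega_c$ outside the interval, so the interval is the set of minima of $\Phi$.
\end{proof}

This is the familiar equilibrium measure of an interval \cite{ST}. Writing $w=a^{1/m}(\zeta+1/\zeta)$ with $|\zeta|\ge1$, we have $e^\omega=ma^{1-1/m}|\zeta|^{m-1}$. A flat coordinate is then
\begin{equation}\label{eq:Z}
z=aZ(\zeta),\qquad Z(\zeta)=\zeta^m+\frac m{2-m}\,\zeta^{m-2},
\end{equation}
with $Z=\zeta^2-2\log\zeta$ at $m=2$. We call the interval $|\zeta|=1$ the \emph{band}. Its proper width is $\ell=4ma$.

On the band the energy density $\frac12\phi'^2$ equals $\Phi_*$, the largest value compatible with a minimum of the dilaton. The band thus caps the divergent gradient at the tip, much as a plastic zone caps the stress at the tip of a crack \cite{Dugdale}.

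\section{Bands of HRT surfaces in gravity}
\label{sec:gravity}

\subsection{Example 1: JT gravity + matter}
\label{sec:JT}

We take the action
\begin{equation}\label{eq:JTaction}
I=-\frac12\int\Phi(R+2)-\oint\Phi(K-1)+\frac12\int(\nabla\phi)^2 .
\end{equation}
\Eqref{eq:KKT} gives $R+2=-2\rho$, $\nabla^2\phi=0$, and
\begin{equation}\label{eq:dilaton}
\nabla_\mu\nabla_\nu\Phi=g_{\mu\nu}\Phi-\partial_\mu\phi\,\partial_\nu\phi+\tfrac12g_{\mu\nu}(\nabla\phi)^2 .
\end{equation}
The branes do not source $\phi$ or $\Phi$, so the normal derivatives of both must vanish on $\Sigma$. At the asymptotic boundary we set $\Phi=\Phi_b/\epsilon$ and $ds=du/\epsilon$ with $u\sim u+\beta$, and
\begin{equation}
\phi=\lambda\,j(2\pi u/\beta).
\end{equation}
Here $j$ is any smooth even $2\pi$-periodic function with nonzero first harmonic. We normalize the coefficient of that harmonic to $1$. For $\lambda=0$ the saddle is a cone with $m=m_0\equiv\beta\Phi_*/2\pi\Phi_b$.

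\begin{theorem}\label{thm:JT}
Fix $\beta$, $\Phi_b$, $j$ and a compact range of values $\Phi_*>0$. For all sufficiently small $\lambda>0$ there is an admissible saddle for every $\Phi_*$ in this range. It is labelled by numbers $m=m_0+o(1)$ and $J_1=\lambda(1+o(1))$, where $o(1)\to0$ as $\lambda\to0$. If $m\le1$ it is a cone of angle $2\pi m$. If $m>1$, define
\begin{equation}\label{eq:q}
q=\left(\frac{J_1}{2m\sqrt{2\Phi_*}}\right)^{1/(m-1)} .
\end{equation}
The minima of $\Phi$ on $\Sigma$ then form an interval $|s|\le\ell/2$, with
\begin{equation}\label{eq:width}
\ell=8mq^m\big(1+O(q)\big),\qquad d\rho=\frac{2(m-1)+O(q)}{\sqrt{\ell^2/4-s^2}}\,ds .
\end{equation}
\end{theorem}

The estimates are uniform as $m\to1$, and they include integers such as $m=2$ at which the conical solution has a pole. To prove the theorem we build an admissible solution from a trial boundary parametrization, and then choose the parametrization by a fixed-point argument.

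\paragraph{The scalar.}
Fix a small $\delta>0$. Let $\mathcal K$ be the set of pairs $(m,\tau)$ for which $|m-m_0|\le\delta$ and $\tau(\theta)-\theta$ is odd and $2\pi$-periodic with $C^2$ norm at most $\delta$. Given such a pair, write $\lambda j(\tau(\theta))=\sum_nJ_n\cos n\theta$. For small $\delta$ we have $\lambda/2\le J_1\le2\lambda$. Define $q$ by \Eqref{eq:q} for $m>1$, and set $q=0$ for $m\le1$. Then $q$ is continuous on $\mathcal K$. Since $q\le(C\lambda)^{1/(m-1)}$ for $m>1$,
\begin{equation}\label{eq:qsmall}
q/(m-1)\to0\quad\text{uniformly as }\lambda\to0 .
\end{equation}
Here and below $C$ and $c$ denote positive constants independent of $\lambda$, $\Phi_*$ and $(m,\tau)$.

Consider the annulus $q\le|\xi|<1$, with $\xi=e^{-t+i\theta}$, and set
\begin{equation}
w=\xi+q^2/\xi,\qquad B=dw/d\xi=1-q^2/\xi^2 .
\end{equation}
The map to $w$ folds the inner circle onto an interval, which will be the band, and takes the annulus to the interior of an ellipse. The slice $\Sigma$ consists of the band and the two real rays. The harmonic function with the trial boundary values is
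\begin{equation}\label{eq:F}
\phi=\re F,\qquad F=J_0+\sum_{n\ge1}J_n\,\frac{\xi^n+q^{2n}\xi^{-n}}{1+q^{2n}} .
\end{equation}
The function $F$ is holomorphic in $w$ and real on $\Sigma$. Primes on holomorphic functions will denote $d/d\xi$, so that $F'=BF_w$.

\paragraph{The metric.}
We write
\begin{equation}\label{eq:metric}
ds=\frac{2m|\xi|^{m-1}}{1-|\xi|^{2m}}\,e^{v}\,|dw|=\frac{m|B|\,e^v}{\sinh mt}\sqrt{dt^2+d\theta^2}.
\end{equation}
The conditions $R=-2$ off the band and $\frac12\phi'^2=\Phi_*$ on the band become
\begin{equation}\label{eq:BVP}
(\partial_t^2+\partial_\theta^2)v=\frac{m^2}{\sinh^2mt}\left(|B|^2e^{2v}-1\right),\qquad
e^v\big|_{|\xi|=q}=(1-q^{2m})\frac{F_w}{J_1}.
\end{equation}
For $q=0$ we take $v=0$. Any solution is locally the pullback of the Poincar\'e disk, $ds=2|df|/(1-|f|^2)$, by a holomorphic function $f$ on the universal cover of the annulus. We normalize $f$ to vanish at $\xi=q$ and to be positive on the ray $\theta=0$. Appendix~\ref{app:estimates} proves the following.

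\begin{lemma}\label{lem}
For small $\lambda$, uniformly on $\mathcal K$ and for $0\le\theta\le\pi$:

(i) $|F_w|\le C\lambda$ everywhere, $|F_{ww}|\le C\lambda$ for $|\xi|\le\frac12$, and $F_w=J_1(1+O(q))$ on the band.

(ii) \Eqref{eq:BVP} has a unique bounded solution. It is even in $\theta$ and smooth up to $|\xi|=q$, with $|v|\le Cq$ and $|\partial_tv|+|\partial_\theta v|\le Cq/\min(t,1)$.

(iii) $f$ extends holomorphically across $|\xi|=1$, where $|f|=1$. As $\lambda\to0$, $f-\xi^m$ tends to zero with all derivatives on $\frac12\le|\xi|\le1$. Moreover $|F'/f'|\le C$ everywhere.

(iv) $f$ and its derivatives depend continuously on $(m,\tau)$, locally uniformly in $q<|\xi|\le1$.
\end{lemma}

The conformal factor in the $w$ plane is continuous and positive for $q>0$, so there is no conical singularity at the edges of the band. The rays are geodesics by symmetry. On the band $\partial_t\log|B|=1$, and the geodesic curvature $k$ of each side is given by
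\begin{equation}\label{eq:k}
\tfrac12d\rho=k\,ds=(m\coth mt-1-\partial_tv)\,d\theta=\big(m-1+O(q)\big)d\theta .
\end{equation}
This is positive by \Eqref{eq:qsmall}. Since $|ds|=4mq^m(1+O(q))\sin\theta\,d\theta$ on the band, \Eqref{eq:width} follows.

\paragraph{The dilaton.}
As usual for conformal matter \cite{AP}, the dilaton is found by quadrature. In the coordinate $f$, \Eqref{eq:dilaton} says that $\nabla^2\Phi=2\Phi$ and $\partial_f^2[(1-|f|^2)\Phi]=-\frac14(1-|f|^2)(dF/df)^2$. Direct substitution shows that both are solved by
\begin{equation}\label{eq:Y}
\Phi=\re\left[\frac{dY}{df}+\frac{2\bar fY}{1-|f|^2}\right],\qquad
Y=\Phi_*f-\frac14\int_q^\xi\big(f(\xi)-f(\tilde\xi)\big)^2\,\frac{F'(\tilde\xi)^2}{f'(\tilde\xi)}\,d\tilde\xi ,
\end{equation}
because $d^3Y/df^3=-\frac12(dF/df)^2$. This solution has $\Phi=\Phi_*$ and $\nabla\Phi=0$ at $\xi=q$.

Let $N$ be the normal derivative of $\Phi$ on $\Sigma$, taken from the upper half of the annulus. Restricting \Eqref{eq:dilaton} to $\Sigma$ gives
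\begin{equation}\label{eq:ODE}
\Phi''=\Phi-\tfrac12\phi'^2-kN,\qquad N'=k\,\Phi' .
\end{equation}
This is a linear system with integrable coefficients. On the band $\frac12\phi'^2=\Phi_*$, so its unique solution there is $\Phi=\Phi_*$ and $N=0$. On the rays $k=0$, so $N$ remains zero. Thus $\Phi$ extends evenly across $\Sigma$, every brane sits at an extremum with $\Phi=\Phi_*$, and the Hamiltonian constraint holds on all of $\Sigma$.

\paragraph{Minimality.}
For $m>1$ we have on the rays
\begin{equation}\label{eq:ratio}
\frac{|\phi'|}{\sqrt{2\Phi_*}}=\frac{|F_w|}{J_1}\left(\frac q{|\xi|}\right)^{m-1}\big(1-|\xi|^{2m}\big)\,e^{-v}.
\end{equation}
This equals $1$ at $|\xi|=q$. By Lemma~\ref{lem}, its logarithmic derivative with respect to $\log|\xi|$ is $-(m-1)+O(|\xi|)$ at small $|\xi|$. It is therefore strictly decreasing for $|\xi|\le c(m-1)$. At larger $|\xi|$ it is at most $Cq^{m-1}[c(m-1)]^{1-m}\le C\lambda$. For $m\le1$ we have $|\phi'|\le C\lambda$ directly.

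In all cases $\frac12\phi'^2<\Phi_*$ on the open rays. Hence $\Phi-\Phi_*$ starts with zero value and slope and obeys $(\Phi-\Phi_*)''>\Phi-\Phi_*$. It is thus strictly positive on the rays, as required.

\paragraph{The boundary conditions.}
On $|\xi|=1$ write $f=e^{i\alpha}$ and $W=\re(Y/f)$. Near the boundary $\Phi\approx2W/(1-|f|^2)$, so the curve $\Phi=\Phi_b/\epsilon$ has line element $du/\epsilon$ with
\begin{equation}\label{eq:du}
du=\Phi_b\,d\alpha/W .
\end{equation}
By reflection symmetry $du/d\theta$ is even and periodic. Taking $u(0)=0$, we define
\begin{equation}
\tilde m=m+\frac{\Phi_*}{\pi\Phi_b}\left(\frac\beta2-u(\pi)\right),\qquad\tilde\tau(\theta)=\frac{\pi u(\theta)}{u(\pi)} .
\end{equation}
A fixed point of $(m,\tau)\mapsto(\tilde m,\tilde\tau)$ has period $\beta$ and source $\lambda j(2\pi u/\beta)$.

By Lemma~\ref{lem}, $|F'^2/f'|\le C\lambda$. \Eqref{eq:Y} then gives $W=\Phi_*+O(\lambda)$ in $C^3$. Also $\alpha-m\theta\to0$ with all derivatives. So as $\lambda\to0$ we have $\tilde m\to m_0$ and $\tilde\tau\to\theta$ in $C^4$, uniformly on $\mathcal K$. For small $\lambda$ the map thus takes the closed convex set $\mathcal K$ into a compact subset of itself. It is continuous by Lemma~\ref{lem}(iv) and dominated convergence in \Eqref{eq:Y}.

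Schauder's theorem \cite{GT} now gives a fixed point. Since the map gains derivatives, the fixed point is smooth, with uniform bounds. This completes the proof of Theorem~\ref{thm:JT}. \qed

\subsection{Example 2: Einstein gravity in any dimension}
\label{sec:Einstein}

In higher dimensions the width of the band can vary along $\gamma$, and every surface in the band must be extremal. We now show that one elliptic equation ensures this at leading order in a matched expansion. We do not prove that the expansion converges.

Start from a static black hole whose bifurcation surface $\gamma$ is closed and connected and is the unique surface of least area. We assume that its stability operator
\begin{equation}
\mathcal L=-\nabla_\gamma^2+P,\qquad P=\tfrac12(R_\gamma-R_\Sigma),
\end{equation}
is strictly positive. Insert a cone with non-integer $m>1$ and turn on generic sources of size $\lambda$. Near the tip the linearized solution is $\delta h_{ij}=2\sigma_{ij}\re z^{1/m}$ and $\delta\phi=\chi\re z^{1/m}$, with $\sigma_{ij},\chi=O(\lambda)$. Its gradients become of order one at $|z|\sim a\sim\lambda^{m/(m-1)}$, where $\delta h_{ij}$ and $\delta\phi$ are themselves $O(a)$.

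In this inner region normal derivatives are $O(1/a)$ and derivatives along $\gamma$ are $O(1)$. We write $ds^2=dz\,d\bar z+h_{ij}dy^idy^j$ and $e^\psi=\sqrt{h/\gamma}$, with $\psi=O(a^2)$. At order $1/a$ the field equations say that $\delta h_{ij}$ and $\delta\phi$ are harmonic in $z$. At order one the $zz$ and $z\bar z$ Einstein equations are
\begin{equation}\label{eq:psi}
\partial_z^2\psi=-\tfrac14\gamma^{ik}\gamma^{jl}\partial_zh_{ij}\,\partial_zh_{kl}-(\partial_z\phi)^2,\qquad
\partial_z\partial_{\bar z}\psi=\tfrac12P .
\end{equation}
The other equations at this order determine $O(a^2)$ corrections to $\phi$ and to the remaining metric components. These do not enter \Eqref{eq:psi}, or the areas below, at the order we need.

At each $y$ we use the geometry \eqref{eq:Z} with a width $a(y)$ to be determined:
\begin{equation}
z=a(y)Z(\zeta),\qquad(\delta h_{ij},\delta\phi)=(2\sigma_{ij},\chi)\,a^{1/m}\re(\zeta+1/\zeta).
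\end{equation}
These fields are harmonic, have zero normal derivative on $\Sigma$, and match the cone at large $\zeta$. The branes are the surfaces $\gamma_\theta$ on which $\zeta=e^{i\theta}$. They carry $d\rho=2(m-1)d\theta$. This is independent of $y$, as the tension of a brane must be.

Let $E=Qa^{2/m-2}/2m^2$. The first of Eqs.~\eqref{eq:psi} becomes $\partial_z^2\psi=-\frac12E\zeta^{2-2m}$. Since $dZ(1/\zeta)=\zeta^{2-2m}dZ(\zeta)$, the two equations integrate to
\begin{equation}
2\partial_z\psi=P\bar z-E\,aZ(1/\zeta).
\end{equation}
There is no constant of integration, because $\partial_z\psi$ must acquire the phase $e^{-2\pi im}\neq1$ around the band. On the band $aZ(1/\zeta)=\bar z$, so there $2\partial_{\bar z}\psi=(P-E)z$.

A surface $z(y)$ has area $\int\sqrt\gamma\,(1+\psi+\frac12|\nabla z|^2)$ to order $a^2$, and is extremal when $\nabla_\gamma^2z=2\partial_{\bar z}\psi$. For $\gamma_\theta$ the factor $Z(e^{i\theta})$ is common to both sides. All of the $\gamma_\theta$ are therefore extremal if and only if
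\begin{equation}\label{eq:master}
\mathcal L\,a=\frac{Q}{2m^2}\,a^{2/m-1}.
\end{equation}
As they form a continuous family of extremal surfaces, they then have equal areas. Outside the band, the surfaces of constant real $\zeta$ have mean curvature
\begin{equation}
-\nabla_\gamma^2z+2\partial_{\bar z}\psi=Ea\,[Z(\zeta)-Z(1/\zeta)]\ge0\qquad(\zeta>1),
\end{equation}
and likewise on the other side. The inner region is thus foliated by surfaces that do not contract as one moves away from the band. Applying the divergence theorem to their unit normal shows that no homologous surface in this region has smaller area than the $\gamma_\theta$.

\begin{proposition}
For every $m>1$ and every smooth $Q\ge0$ that is not identically zero, \Eqref{eq:master} has exactly one positive solution.
\end{proposition}

\begin{proof}
Let $p=2/m-1$ and $\mathcal Ta=\mathcal L^{-1}(Qa^p/2m^2)$. The Green's function of $\mathcal L$ is strictly positive, so $\mathcal T$ preserves the set of positive continuous functions. This set is complete in the metric $d(a_1,a_2)=\max|\log(a_1/a_2)|$ of Ref.~\cite{Thompson}. Positivity of the Green's function also gives $d(\mathcal Ta_1,\mathcal Ta_2)\le|p|\,d(a_1,a_2)$. Since $|p|<1$ exactly when $m>1$, the map is a contraction.
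\end{proof}

The width $\ell(y)=4ma(y)$ scales as $\lambda^{m/(m-1)}$, as assumed, and it is nonzero even where $Q$ vanishes. In the AdS$_3$ example of Ref.~\cite{DMRTW} with the lowest harmonic, $P=1$ and $\chi$ is constant, so $\ell=4m(\chi^2/2m^2)^{m/(2m-2)}$.

\subsection{Divergence structure of the Lorentzian spacetime}
\label{sec:div}

We first return to the exact JT solution with $m>1$. On a ray, the ratio \eqref{eq:ratio} is a smooth function of $\xi$, while $|s|-\ell/2\approx\frac\ell4(|\xi|/q-1)^2$. Hence $\phi'=\sqrt{2\Phi_*}$ on the band, and just outside it
\begin{equation}\label{eq:edge}
\phi'=\sqrt{2\Phi_*}\left[1-\big(2(m-1)+O(q)\big)\sqrt{\frac{|s|-\ell/2}{\ell}}+\dots\right].
\end{equation}

Write the Lorentzian metric as $-4\,dU\,dV/(1+UV)^2$, with $\Sigma$ at $V=-U=X=\tanh(s/2)$. Let $\phi_\Sigma(X)$ be the initial scalar field. Define $\mathcal Y(X)$ by $\mathcal Y_{XXX}=-\frac12(\partial_X\phi_\Sigma)^2$, with $\mathcal Y=\mathcal Y_{XX}=0$ and $\mathcal Y_X=\Phi_*$ at $X=0$. The substitution that verifies \Eqref{eq:Y} shows that the solution throughout the domain of dependence of $\Sigma$ is
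\begin{equation}
\phi=\frac{\phi_\Sigma(V)+\phi_\Sigma(-U)}2,\qquad
\Phi=\frac{\mathcal Y_X(V)+\mathcal Y_X(-U)}2+\frac{V\mathcal Y(-U)-U\mathcal Y(V)}{1+UV}.
\end{equation}
Thus $\phi\in C^{1,1/2}$ and $\Phi\in C^{2,1/2}$, and the stress tensor is continuous. The fields are smooth except on the light rays through the two edges of the band. Because $\Phi$ is concave along affinely parametrized light rays, any extremum of $\Phi$ has a value at least as large as the minimum on $\Sigma$. The points of the band are therefore HRT surfaces of this spacetime.

In Einstein gravity the inner fields likewise obey the two-dimensional wave equation at leading order. Let $w(X)=a^{1/m}(\zeta+1/\zeta)$, regarded as a function of the proper distance $X$ from the centre of the band. In locally flat null coordinates, $\delta h_{ij}=\sigma_{ij}[w(V)+w(-U)]$. For $|X|\gg\ell$ we have $w\approx{\rm sgn}(X)|X|^{1/m}$, which is the solution of Ref.~\cite{DMRTW}. However, $\partial_Xw=a^{1/m-1}|\zeta|^{1-m}/m$ is bounded and continuous. The curvature diverges only on the outer side of the light sheets from the edges, where
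\begin{equation}\label{eq:curv}
R_{ViVj}\approx-\tfrac12\partial_V^2h_{ij}\approx\frac{(m-1)\,a^{1/m-1}\,\sigma_{ij}}{2m\sqrt{\ell\,(V-\ell/2)}},\qquad V\downarrow\ell/2 ,
\end{equation}
and similarly for the other three sheets. The non-integrable exponent $1/m-2$ is replaced by $-1/2$, independently of $m$ and of the dimension. In particular, the relative velocities of nearby geodesics stay finite, whereas on the cone they diverge as $U^{1/m-1}$.

\subsection{The action and R\'enyi entropies}
\label{sec:action}

The probability of a given area is proportional to $e^{-I}$. In Appendix~\ref{app:action} we compare the saddle of Theorem~\ref{thm:JT} with the inadmissible cone that has the same boundary conditions and the same $\Phi_*$. For $m>1$ bounded away from $2,3,\dots$, we find
\begin{equation}\label{eq:dI}
I_{\rm band}-I_{\rm cone}=8\pi\Phi_*\,\frac{m(m-1)^2}{2-m}\,q^{2m}\big(1+\tilde O(q)\big),
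\end{equation}
where $\tilde O$ allows additional powers of $|\log q|$.

The pole at $m=2$ provides a check, since Theorem~\ref{thm:JT} shows that the band saddle is regular there. At order $\lambda^4$ the cone action contains the term
\begin{equation}\label{eq:pole}
I_{\rm cone}\supset-\frac{\pi mJ_1^4}{32\,\Phi_*(4-m^2)}\ \sim\ -\frac{\pi J_1^4}{64\,\Phi_*(2-m)}\qquad(m\to2).
\end{equation}
At $m=2$ we have $q^{2m}=J_1^4/1024\,\Phi_*^2$, so the pole in \Eqref{eq:dI} cancels this one exactly.

In the diagonal approximation \cite{DKR,PR}, the R\'enyi entropy is
\begin{equation}
S_n=\frac1{1-n}\max_{\Phi_*}\Big[-n\big(I(\Phi_*)-I_0\big)+2\pi(1-n)\Phi_*\Big]
\end{equation}
up to the topological constant, where $I_0$ is the action of the smooth saddle. Using $I_{\rm cone}$ gives the cosmic brane formula \cite{LM,Dong}, with $m=1/n$. Suppose that this approximation holds and that our saddles dominate. Then nothing changes for $n\ge1$, while for $\frac12<n<1$ and small $q$,
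\begin{equation}\label{eq:Renyi}
S_n-S_n^{\rm brane}\approx-8\pi\Phi_*\,\frac{1-n}{n(2n-1)}\left(\frac{n^2J_1^2}{8\Phi_*}\right)^{1/(1-n)} .
\end{equation}
The sign agrees with the inequality found for two surfaces in Ref.~\cite{DKR}.

\Eqref{eq:Renyi} is of order $1/G$, and it remains valid as $n\to1$ at fixed small $\lambda$. In that limit the quantity in parentheses tends to $\phi'^2/2\Phi$, evaluated at the HRT surface of the smooth saddle. The correction therefore vanishes to all orders in $1-n$. For analytic $j$ the cosmic brane answer is analytic at $n=1$, so the corrected R\'enyi entropy is not.

\section{Summary and Discussion}
\label{sec:disc}

We have shown that a generic cone with $m>1$ does not describe a time-symmetric state of fixed HRT area. Its tip fails to minimize the area for $m<2$, and its initial data cannot be smoothed for $m\ge2$. Both problems are removed by spreading the excess angle over a band of HRT surfaces. The resulting fields are $C^{1,1/2}$, and for weak sources they approach those of Ref.~\cite{DMRTW} at distances large compared with the width of the band.

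The width scales as $\lambda^{m/(m-1)}$. Typical area fluctuations have $m-1\sim\sqrt G$, for which the band is far thinner than any cutoff, so calculations that use only such fluctuations are unaffected. The band matters when the area exceeds its most likely value by a classical amount, as it does for R\'enyi entropies at fixed $n<1$. A generic state of this kind sits at a transition between a continuum of entanglement wedges.

Several points remain open. Our existence proof is restricted to JT gravity with weak sources, and our construction in Einstein gravity is only the leading term of an expansion. We proved uniqueness of the brane distribution only in the short-distance limit, and we have not shown that the band dominates the path integral over all other saddles. We have also not treated states without time-reflection symmetry.

Finally, it would be interesting to include quantum corrections. The band supplies a smearing of the kind proposed in Ref.~\cite{DMRTW}, at a length that is independent of $G$. It is natural to expect that this softens the divergence of the quantum stress tensor. Deciding whether it does so sufficiently will require a study of the edges, where the density \eqref{eq:width} is unbounded.

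\appendix

\section{Estimates for the JT saddle}
\label{app:estimates}

Here we prove Lemma~\ref{lem}. For $q=0$ we have $v=0$ and $f=\xi^m$, and (ii) and (iii) follow at once from (i). We therefore take $m>1$ in those parts.

(i) The $C^2$ bound on $\tau$ and the Cauchy-Schwarz inequality give $\sum n|J_n|\le C\lambda$. So $F_w$ is continuous up to the boundary of the ellipse and is bounded by $C\lambda$ there. The maximum principle and Cauchy's estimates give the bound on $F_w$ inside, and bounds $C\lambda$ on each of its derivatives for $|\xi|\le\frac12$. On the band $|w|\le2q$, so $F_w=F_w(0)+O(\lambda q)$. The averages of $B$ and $BF_w$ over $|\xi|=q$ are $1$ and $J_1/(1+q^2)$. Hence $F_w=J_1(1+O(q))$ there. The boundary value of $v$ in \Eqref{eq:BVP} is thus $O(q)$, as is each of its $\theta$-derivatives.

(ii) We claim that $v_\pm=\pm\kappa q(2-e^{-t})$ are a supersolution and a subsolution when $\kappa$ is a large constant. Their Laplacians are $\mp\kappa qe^{-t}$, and $\big||B|^2-1\big|\le3q^2e^{2t}$. For $t\le1$ and small $q$, the quantity $|B|^2e^{2v_\pm}-1$ has the sign of $v_\pm$, which is enough. For $t\ge1$, using $m\ge1$ and $q\le e^{-t}$,
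\begin{equation}
\pm\frac{m^2}{\sinh^2mt}\left(|B|^2e^{2v_\pm}-1\right)\ge-\frac{3q^2e^{2t}}{\sinh^2t}\ge-Cqe^{-t},
\end{equation}
which is enough when $\kappa\ge C$. Solving between $v_-$ and $v_+$ on $t\ge t_0$ and letting $t_0\to0$ gives a solution with $|v|\le Cq$. The right side of the equation is then $O(q/\min(t,1)^2)$. Standard interior and boundary estimates \cite{GT}, on disks of radius $\frac12\min(t,1)$, give the gradient bound and smoothness up to the inner circle.

The difference $d$ of two bounded solutions vanishes on the inner circle and obeys $(\partial_t^2+\partial_\theta^2)d=\mu d$. Here $\mu\ge0$ everywhere and $\mu\ge c/t^2$ for $t\le1$. Take a smooth function $b(t)\ge\kappa'$ that equals $\kappa'-\log t$ near $t=0$ and $\kappa'$ for $t\ge1$. For large $\kappa'$ it satisfies $\partial_t^2b\le\mu b$. The maximum principle gives $|d|\le\epsilon b$ for every $\epsilon>0$, so $d=0$. Uniqueness implies that $v$ is even.

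(iii) The ray $\theta=0$ is a geodesic, so on it $f=\tanh(L/2)$, where $L$ is the length from $\xi=q$. By (ii), $f-\xi^m\to0$ on this ray as $q\to0$. Since $|f|<1$, Vitali's theorem extends the convergence to compact subsets of the universal cover of $0<|\xi|<1$.

For $t\le1$ the lines of constant $\theta$ have geodesic curvature $O(q)$, by (ii). Their length from $1$ to $t$ is at least $c\log(1/t)$. A curve in the hyperbolic plane with curvature at most $\frac12$ is a quasi-geodesic with universal constants. Hence $|f|\to1$ uniformly as $t\to0$. Schwarz reflection then extends $f$, with uniform bounds, to a fixed neighbourhood of the arc $0\le\theta\le\pi$ of the unit circle. Vitali's theorem gives convergence with all derivatives there.

It follows that $|f'|\ge c$ for $|\xi|\ge\frac12$. Points with $|\xi|\le\frac12$ lie at bounded distance from $\xi=q$, so $1-|f|^2\ge c$ there. \Eqref{eq:metric} then gives $|f'|\ge c|\xi|^{m-1}|B|\ge cq^{m-1}|B|\ge c\lambda|B|$. Together with (i) this bounds $F'/f'$.

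(iv) Consider a convergent sequence in $\mathcal K$. If the limit has $q=0$, the argument of (iii) applies as it stands. Otherwise the bounds in (ii) and uniqueness imply that $v$ converges locally uniformly. Then $f$ converges on the ray $\theta=0$, and the argument of (iii) applies again.

\section{Evaluating the action}
\label{app:action}

We derive \Eqref{eq:dI}. Note that $1/(m-1)\le C|\log q|$, so powers of $1/(m-1)$ are absorbed in $\tilde O$. For both the band and the cone, \Eqref{eq:JTaction} reduces to
\begin{equation}\label{eq:Isplit}
I=\frac{\Phi_b}2\int du\left[\left(\frac{\alpha_{uu}}{\alpha_u}\right)^2-\alpha_u^2\right]+\frac12\int(\nabla\phi)^2+\Phi_*\int d\rho ,
\end{equation}
where the first term is the Schwarzian action \cite{MSY}.

\paragraph{The cone.}
Let $I_c[\alpha]$ be \Eqref{eq:Isplit} for a cone with boundary curve $\alpha(u)$ and harmonic $\phi$. The cone angle $2\pi m=\alpha(\beta)-\alpha(0)$ is allowed to vary. The conical saddle is a stationary point of $I_c$. Writing $(\xi F')^2=\sum_{n\ge2}T_n\xi^n$ and solving for $Y$ term by term, it is determined by
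\begin{equation}\label{eq:coneW}
\Phi_b\,\alpha_u=W_c[\alpha]\equiv\Phi_*-\frac m2\sum_{n\ge2}\frac{T_n\cos(n\alpha/m)}{n(n^2-m^2)} .
\end{equation}
The sum is $O(\lambda^2)$. For small $\lambda$ and $m$ away from $2,3,\dots$, the implicit function theorem gives a unique nearby solution, which is stable under perturbations of the equation. There is no $n=1$ term, so for analytic $j$ the solution is analytic in $\Phi_*$ across $m=1$.

We will need the change in the matter action $D=\frac\pi2\sum nJ_n^2$ when the conformal angle $\theta$ is replaced by $\theta+\varepsilon\sin2\theta$. The boundary value changes by
\begin{equation}
\frac\varepsilon2\sum_nnJ_n\big[\cos(n-2)\theta-\cos(n+2)\theta\big].
\end{equation}
The resulting sum for $\delta D$ telescopes, leaving
\begin{equation}\label{eq:dD}
\delta D=\tfrac\pi2\,\varepsilon J_1^2 .
\end{equation}
A shift by $\sin\theta$ is a M\"obius transformation and leaves $D$ unchanged at first order. About the uniform solution, the $\sin2\theta$ mode changes the Schwarzian action by $2\pi\Phi_*(4-m^2)\varepsilon^2/m$. Adding \Eqref{eq:dD} and extremizing over $\varepsilon$ gives \Eqref{eq:pole}.

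\paragraph{The band.}
By \Eqref{eq:k}, the images under $f$ of the two rays lie on geodesics that cross at an angle $\pi\bar m$, with $\bar m=m+O(q)$. The crossing point is at distance $\tilde O(q^m)$ from the band. We move it to the origin by an isometry, so that $f/\xi^{\bar m}$ is single valued.

Write $f'=\bar m\,\xi^{\bar m-1}Be^{g}$, where $g$ has a real Laurent series. By \Eqref{eq:metric} and Lemma~\ref{lem}, $\re g$ is $\tilde O(q)$ on $|\xi|=q$ and is bounded on $|\xi|=\frac12$. Comparing Fourier coefficients on the two circles gives $g=\tilde O(q)$ for $|\xi|\sim q$. Integrating term by term,
\begin{equation}\label{eq:fin}
f=q^{\bar m}\big[Z(\xi/q)+\tilde O(q)\big]\qquad\text{for }|\xi|\sim q .
\end{equation}
For a large constant $R$, the function $f/\xi^{\bar m}$ is close to $1$ on both boundaries of $Rq\le|\xi|\le1$, and it has unit modulus on the outer one. Its logarithm therefore has the form $\sum_{n\ge1}e_n(\xi^{-n}-\xi^n)$. \Eqref{eq:fin} gives $e_1=\tilde O(q^2)$, $e_2=mq^2/(2-m)+\tilde O(q^3)$ and $e_n=O(R^nq^n)$. Hence
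\begin{equation}\label{eq:alpha}
\frac\alpha{\bar m}=\theta-\frac{2e_1}{\bar m}\sin\theta-\frac{2q^2}{2-m}\sin2\theta+\tilde O(q^3).
\end{equation}

We now compare $I_{\rm band}$ with $I_c[\alpha]$ for the same $\alpha(u)$. The Schwarzian terms agree. By \Eqref{eq:F}, the matter action on the band geometry is
\begin{equation}
\frac\pi2\sum_nnJ_n^2\,\frac{1-q^{2n}}{1+q^{2n}}=D-\pi J_1^2q^2+O(\lambda^2q^4).
\end{equation}
On the cone the conformal angle is $\alpha/\bar m$. By Eqs.~\eqref{eq:dD} and \eqref{eq:alpha}, its matter action is $D-\pi J_1^2q^2/(2-m)+\tilde O(\lambda^2q^3)$.

For the last term of \Eqref{eq:Isplit}, a curve in the Poincar\'e disk has $k\,ds=d\arg(df)+2\im(\bar f\,df)/(1-|f|^2)$. The band is tangent to the two rays at its ends, so the first term integrates to exactly $\pi(\bar m-1)$. The second follows from \Eqref{eq:fin}, and we obtain
\begin{equation}
\int d\rho=2\pi(\bar m-1)-8\pi\,\frac{m(m-1)}{2-m}\,q^{2m}+\tilde O(q^{2m+1}).
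\end{equation}
Using $J_1^2q^2=8m^2\Phi_*q^{2m}$, these contributions add up to
\begin{equation}
I_{\rm band}-I_c[\alpha]=8\pi\Phi_*q^{2m}\left[\frac{m^2(m-1)}{2-m}-\frac{m(m-1)}{2-m}+\tilde O(q)\right],
\end{equation}
which is the right side of \Eqref{eq:dI}.

It remains to show that $I_c[\alpha]-I_{\rm cone}$ is negligible. After the isometry, the first term of $Y$ in \Eqref{eq:Y} is $\Phi_*(f-f_0)(1-f_0f)/(1-f_0^2)$, with $f_0=f(q)=O(q^m)$. Expand the square in the second term and integrate the three series term by term. The upper limits depend only on $f$ and $F$ at $|\xi|=1$. They reproduce the sum in \Eqref{eq:coneW} up to $\tilde O(\lambda^2q^2)$.

The rest of $Y/f$ is a linear combination of $f$, $1/f$ and $1$. The first two drop out of $W$, because $W$ is periodic and $\bar m$ is not an integer. The constant is $\Phi_*+\tilde O(\lambda^2q^2)$, because $f_0^2$ and the values of $\xi fF'^2/f'$ on $|\xi|=q$ are both $O(\lambda^2q^2)$. Thus $\alpha$ solves \Eqref{eq:coneW} up to $\tilde O(\lambda^2q^2)$, and differs from the conical solution by the same amount. Since $I_c$ is stationary at that solution, $I_c[\alpha]-I_{\rm cone}=\tilde O(\lambda^4q^4)$. This establishes \Eqref{eq:dI}.

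\end{document}
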